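\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\begin{document}
\title{Optimal Bounds on the Conductance Oscillations of an Andreev
Interferometer Imposed by Its Josephson Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductance oscillations in a normal mesoscopic sample with two
superconducting mirrors are related to the Josephson current for arbitrary
elastic disorder, mode mixing and coupling to the normal reservoirs. The
zero-bias conductance between the reservoirs and the mirrors obeys
$-2J\le dG/d\phi\le J$ for $0<\phi<\pi$, where $J$ is proportional to the first
inverse moment of the spectral supercurrent, and neither constant can be
improved. The proof rests on a monotonicity property of the Andreev reflection
eigenvalues. It also gives optimal bounds for the shot noise, and a bound for
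the conductance between two normal reservoirs.
\end{abstract}
\maketitle

Experiments on Andreev interferometers, in which a normal conductor touches two
superconducting mirrors with a phase difference $\phi$, have established three
facts:\\
(i) the conductance oscillates with $\phi$, and the amplitude can greatly exceed
$e^2/h$ \cite{Petrashov};\\
(ii) the oscillations persist when the mirrors are coupled through tunnel
barriers, the conductance then being largest at $\phi=0$ \cite{Pothier};\\
(iii) the phase dependent conductance of a normal probe and the Josephson
current $I_J$ can be measured in one and the same junction \cite{Nichele}.

Kadigrobov, Zagoskin, Shekhter and Jonson \cite{KZSJ} attributed giant
oscillations to the Josephson current itself. For a ballistic wire coupled to
the reservoirs with a probability $\epsilon\to0$, they found that the conductance
divided by $\epsilon$ is a linear function of $dI_J/d\phi$, with a resonance at
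$\phi=\pi$. Their derivation excludes impurities, normal reflection at the
mirrors and mode mixing, and the coefficients in their relation depend on the
length of the wire and on the Fermi velocity.

Later work removed these restrictions for each of the two currents separately.
The conductance was calculated for tunnel \cite{Hekking}, disordered
\cite{BMB,Allsopp,Stoof} and chaotic \cite{Goorden} structures, and for resonant
structures with mode mixing and normal reflection \cite{Blom}. These results
concern particular models or ensemble averages. The Josephson current was
expressed through a scattering determinant \cite{BB}, also in the presence of a
normal reservoir \cite{Open}. Its sign was shown to be independent of the
disorder \cite{Titov}, and Akhmerov \cite{Akhmerov} has recently decomposed it
into transmission channels for a junction of any length. To our knowledge, no
general relation between the size of the conductance oscillations and the
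supercurrent has been given.

Here we obtain such a relation. It holds in every individual sample and contains
no model parameters. The electrons are taken to be noninteracting and phase
coherent, and the mirrors are $s$-wave superconductors with a gap
$\Delta\ll E_F$. The normal region is time-reversal invariant, so that a magnetic
flux acts only through $\phi$. Its shape, its disorder, the numbers of modes and
the transparencies of all contacts are arbitrary. Conductances are taken at zero
temperature and zero bias. Unless stated otherwise, $G$ is the conductance
between the normal reservoirs, held at a common potential, and the mirrors. It is
even and $2\pi$-periodic in $\phi$, and we consider $0<\phi<\pi$.

A qualitative argument indicates which property of the supercurrent should
enter. An Andreev level with energy $E_n$ carries a current
$I_n=-(2e/\hbar)\,dE_n/d\phi$. If its width is $\Gamma$, it contributes an amount
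of order $(e^2/h)/(1+E_n^2/\Gamma^2)$ to the conductance. Whatever the value of
$\Gamma$, this contribution changes appreciably only when $E_n$ changes by a
finite factor. The rate of change should therefore be limited by $eI_n/E_n$.

To include broadened levels and the continuum, we write the equilibrium Josephson
current of the sample, with the reservoirs attached, as
$I_J(\phi,T)=\int_0^\infty dE\,\mathcal I(E,\phi)\tanh(E/2k_BT)$ and define
\begin{equation}
J(\phi)=\frac{4e}{\pi}\int_0^\infty\frac{dE}{E}\,\mathcal I(E,\phi)
=\frac{2e}{\pi\ln2}\int_0^\infty\frac{dT}{k_BT^2}
\left[I_J(\phi,0)-I_J(\phi,T)\right]. \label{J}
\end{equation}
The second form, in which $\Delta$ is kept fixed, follows from
$\int_0^\infty d\beta\,[1-\tanh(\beta E/2)]=2\ln2/E$. Thus $J$ has the dimension
of a conductance and is determined by the equilibrium supercurrent alone. For
discrete levels $J=(4e/\pi)\sum_nI_n/E_n$.

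The argument above ignores the overlap of levels and all nonresonant
interference. Nevertheless, we shall prove that
\begin{equation}
-2J(\phi)\le\frac{dG}{d\phi}\le J(\phi). \label{main}
\end{equation}
Both constants are optimal at every $\phi$. Hence $G$ cannot oscillate without a
Josephson current, and for a given $J$ it can fall twice as fast as it can rise.
The resonance of Ref.~\cite{KZSJ} turns out to be the steepest possible rise.

Equation (\ref{main}) is a special case of a statement about the eigenvalues $R_k$
of $r_{he}^\dagger r_{he}$, where $r_{he}$ is the Andreev reflection matrix seen
from the reservoirs. The conductance is $G=G_0\sum_kR_k$ with $G_0=4e^2/h$
\cite{RMP}. For any real polynomial $f$, let
\begin{equation}
\hat f(R)=(3R-2)f'(R)-2R(1-R)f''(R). \label{hat}
\end{equation}
Then
\begin{equation}
J\min_{0\le R\le1}\hat f(R)\;\le\;G_0\frac{d}{d\phi}\sum_kf(R_k)
\;\le\;J\max_{0\le R\le1}\hat f(R), \label{general}
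\end{equation}
and the constants are optimal for every $f$. The choice $f=R$ gives
(\ref{main}). The shot noise power at a small voltage $V$ is
$\mathcal P=4e|V|G_0\sum_kR_k(1-R_k)$ \cite{deJong}. Here
$\hat f=-2+11R-10R^2$, so that
\begin{equation}
-8e|V|J\le\frac{d\mathcal P}{d\phi}\le\frac{41}{10}\,e|V|J .
\end{equation}

One can also pass the current from one normal reservoir to another and leave the
mirrors at a common floating potential, as in Ref.~\cite{KZSJ}. We show that the
corresponding conductance $G_2$ satisfies
\begin{equation}
\left(\frac{dG_2}{d\phi}\right)^2\le
2G_2\left[G(0)+7J\tan\frac\phi2\right]. \label{two}
\end{equation}
The constants in (\ref{two}) are not claimed to be optimal, but the term $G(0)$
cannot be omitted. This term is of second order in the coupling to the
reservoirs. At weak coupling, a high and narrow peak in $G_2$ therefore also
requires a large $J$.

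As an illustration of the magnitudes, suppose that the spectral supercurrent is
concentrated near an energy $E_c$, so that $J\approx4eI_J/\pi E_c$. With
$E_c=10~\mu$eV and $I_J=100$~nA one has $J\approx330\,e^2/h$. Conversely, a
conductance which rises by $100\,e^2/h$ per radian then requires a supercurrent
of at least about $30$~nA.

We now derive these results. Let the mirrors be connected to the sample by ideal
leads with $N$ modes in total. Any barriers at the NS boundaries are counted as
part of the sample. At the Fermi level the normal-state scattering matrix is
unitary and symmetric,
\begin{equation}
\mathcal S=\begin{pmatrix}r&t^T\\ t&\rho\end{pmatrix},\qquad
tt^\dagger=1-\rho\rho^\dagger\equiv\gamma .
\end{equation}
The block $t$ leads from the reservoirs to the mirrors, and the $N\times N$ block
$\rho$ leads from the mirrors back to the mirrors. Holes are scattered by
$\mathcal S^*=\mathcal S^\dagger$. We put
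\begin{equation}
c=\cos\frac\phi2,\qquad s=\sin\frac\phi2,\qquad
\Phi=e^{i\phi\sigma/2}=c+is\sigma ,
\end{equation}
where the diagonal matrix $\sigma$ equals $+1$ on the modes of the first mirror
and $-1$ on those of the second. Below, $\|\cdot\|$ is the Hilbert--Schmidt norm,
and a prime on a function of $\phi$ denotes $d/d\phi$.

If electrons arrive from the reservoirs with amplitudes $\chi$, the waves leaving
the mirrors obey $\psi_h=-i\Phi^\dagger(t\chi+\rho\psi_e)$ and
$\psi_e=-i\Phi\rho^\dagger\psi_h$. Consequently $\psi_h=-iM^{-1}t\chi$, and
\begin{equation}
r_{he}=-iF,\qquad F=t^\dagger M^{-1}t,\qquad M=\Phi+\rho\Phi\rho^\dagger .
\label{F}
\end{equation}
The matrix $M$ is invertible for $|\phi|<\pi$, because
$M+M^\dagger=2c(1+\rho\rho^\dagger)$ is positive definite. The nonzero $R_k$ are
the nonzero squared singular values of $\gamma^{1/2}M^{-1}\gamma^{1/2}$.

The same matrix determines $J$. The scattering formula for the supercurrent
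\cite{BB,Open} reads
\begin{equation}
\mathcal I(E,\phi)=-\frac{2e}{\pi\hbar}\IM\partial_\phi\ln D(E+i0),\qquad
D(E)=\det\left[1-\alpha^2\rho(E)\Phi\rho(-E^*)^*\Phi^\dagger\right],
\end{equation}
with $\alpha=\exp[-i\arccos(E/\Delta)]$. The function $\partial_\phi\ln D$ is
analytic in the upper half plane and decays at infinity. It goes over into its
complex conjugate under $E\to-E^*$. It is also regular at $E=0$, where
$D=\det M/\det\Phi\ne0$, provided that $\rho(E)$ is smooth at the Fermi level, as
we assume. The Kramers--Kronig relation at $E=0$ then turns (\ref{J}) into
\begin{equation}
J=-2G_0\frac{d}{d\phi}\ln|\det M| . \label{Jdet}
\end{equation}

Assume for the moment that $\gamma$ is invertible, and let $R_1,\dots,R_N$ be the
squared singular values of $\gamma^{1/2}M^{-1}\gamma^{1/2}$. Their product is
$(\det\gamma)^2/|\det M|^2$. Since $\gamma$ does not depend on $\phi$,
\begin{equation}
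J=G_0\frac{d}{d\phi}\sum_{k=1}^N\ln R_k . \label{Jlog}
\end{equation}
The supercurrent thus fixes the variation of the product of the $R_k$, while the
conductance is their sum. This alone does not give (\ref{main}), because
individual eigenvalues move in both directions. We need to know how they can
move.

For this purpose we use the transfer matrix parametrization familiar from normal
transport \cite{RMP}. With $\tilde\gamma=1-\rho^\dagger\rho$, define the
$2N\times2N$ matrices
\begin{equation}
\Lambda=\begin{pmatrix}\gamma^{-1/2}&\gamma^{-1/2}\rho\\
\rho^\dagger\gamma^{-1/2}&\tilde\gamma^{-1/2}\end{pmatrix},\qquad
\hat\Phi=\begin{pmatrix}\Phi&0\\0&\Phi\end{pmatrix},\qquad
\mathcal T=\Lambda\hat\Phi\Lambda .
\end{equation}
The singular value decomposition of $\rho$ shows that $\Lambda$ is positive
definite and that $\Lambda\tau_3\Lambda=\tau_3$, where
$\tau_3=\mathrm{diag}(1,-1)$ acts on the blocks. Hence
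$\mathcal T\tau_3\mathcal T^\dagger=\tau_3$, and
$\ln(\mathcal T\mathcal T^\dagger)$ anticommutes with $\tau_3$. The singular
values of $\mathcal T$ are therefore $e^{\pm\lambda_k}$ with
$\lambda_1\ge\dots\ge\lambda_N\ge0$, and the upper left block of
$\mathcal T\mathcal T^\dagger$ has eigenvalues $\cosh2\lambda_k$. That block equals
$2\mathcal T_{11}\mathcal T_{11}^\dagger-1$, and
$\mathcal T_{11}=\gamma^{-1/2}M\gamma^{-1/2}$. It follows that
\begin{equation}
R_k=1/\cosh^2\lambda_k .
\end{equation}

The central step is to show that every partial sum of the $\lambda_k$ is a
nonincreasing function of the phase:
\begin{equation}
p_k\equiv-\frac{d}{d\phi}\left(\lambda_1+\dots+\lambda_k\right)\ge0,
\qquad k=1,\dots,N. \label{mono}
\end{equation}
Note that $\mathcal T=e^{i\phi/2}P_1+e^{-i\phi/2}P_2$, with constant positive
semidefinite matrices $P_1,P_2$ whose sum is $\Lambda^2$. For matrices of this
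form, Zhan \cite{Zhan} proved that the product of the $k$ largest singular values
lies between its values at $\phi=\pi$ and $\phi=0$. Equation (\ref{mono}) asserts
that this product is monotonic in between, which requires a separate argument.

The form of $\mathcal T$ implies
\begin{equation}
\mathcal T+\mathcal T^\dagger=2c\Lambda^2,\qquad
2\sin\phi\;\mathcal T'=\cos\phi\;\mathcal T-\mathcal T^\dagger . \label{flow}
\end{equation}
Write $\mathcal T=\sum_i\mu_ix_iy_i^\dagger$, with orthonormal bases $x_i$ and
$y_i$ and with $\mu_1\ge\mu_2\ge\dots>0$. By Rellich's theorem \cite{Kato} these
can be chosen analytic in $\phi$, except at isolated points where the ordering
changes. We stay away from such points. Then
$\mu_i'=\RE x_i^\dagger\mathcal T'y_i$. In terms of the unitary matrix
$W_{ij}=x_i^\dagger y_j$, Eq.~(\ref{flow}) gives
\begin{equation}
2p_k\sin\phi=\sum_{i\le k}\sum_{j=1}^{2N}\frac{\mu_j}{\mu_i}\RE(W_{ij}W_{ji})
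-k\cos\phi . \label{pk}
\end{equation}
Let $X$ and $Y$ be the matrices with columns $x_1,\dots,x_k$ and $y_1,\dots,y_k$,
and put $w=X^\dagger Y$ and $\mu=\mathrm{diag}(\mu_1,\dots,\mu_k)$. The terms with
$j\le k$ in (\ref{pk}) add up to $\RE\Tr(\mu^{-1}w\mu w)$. For $j>k$ we have
$\mu_j\le\mu_i$, so each term is at least $-(|W_{ij}|^2+|W_{ji}|^2)/2$. By
unitarity of $W$ these terms add up to at least $\|w\|^2-k$. As
$1+\cos\phi=2c^2$, we obtain
\begin{equation}
2p_k\sin\phi\ge\RE\Tr(\mu^{-1}w\mu w)+\|w\|^2-2kc^2 . \label{pk2}
\end{equation}
Now $X^\dagger\mathcal T=\mu Y^\dagger$ and $\mathcal TY=X\mu$, so that the first
of Eqs.~(\ref{flow}) yields
\begin{equation}
2c\,X^\dagger\Lambda^2X=w\mu+\mu w^\dagger,\qquad
2c\,Y^\dagger\Lambda^2Y=w^\dagger\mu+\mu w .
\end{equation}
Introduce the positive definite $k\times k$ matrices
$H_x=\mu^{-1/2}X^\dagger\Lambda^2X\mu^{-1/2}$ and
$H_y=\mu^{-1/2}Y^\dagger\Lambda^2Y\mu^{-1/2}$. Multiplying out, we find
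\begin{equation}
4c^2\Tr H_xH_y=\Tr\left[(\mu^{-1}w+w^\dagger\mu^{-1})(w^\dagger\mu+\mu w)\right]
=2\RE\Tr(\mu^{-1}w\mu w)+2\|w\|^2 .
\end{equation}
Thus (\ref{pk2}) becomes
\begin{equation}
p_k\sin\phi\ge c^2\left(\Tr H_xH_y-k\right). \label{pk3}
\end{equation}
Finally, $\mu=(\Lambda X)^\dagger(\hat\Phi\Lambda Y)$ with $\hat\Phi$ unitary. The
Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\begin{equation}
(\det\mu)^2\le\det(X^\dagger\Lambda^2X)\,\det(Y^\dagger\Lambda^2Y),
\end{equation}
that is, $\det H_xH_y\ge1$. The $k$ eigenvalues of $H_xH_y$ are positive and their
geometric mean is at least one. Their sum is therefore at least $k$, and
(\ref{pk3}) proves (\ref{mono}).

The bounds follow by a summation by parts. Put $\theta_k=\tanh\lambda_k$ and
$\theta_{N+1}=0$, so that $R_k=1-\theta_k^2$ and
$R_k'=-2\theta_kR_k\lambda_k'$. With $R=1-\theta^2$, the function
$\theta R\,df/dR$ vanishes at $\theta=0$, and its derivative with respect to
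$\theta$ is the function $\hat f(R)$ of Eq.~(\ref{hat}). Hence
\begin{equation}
\frac{d}{d\phi}\sum_kf(R_k)=2\sum_{k=1}^Np_k
\int_{\theta_{k+1}}^{\theta_k}d\theta\,\hat f(1-\theta^2). \label{abel}
\end{equation}
This calculation also applies to $f=\ln R$, for which $\hat f\equiv1$.
Equation (\ref{Jlog}) then reads
\begin{equation}
J=2G_0\sum_{k=1}^Np_k(\theta_k-\theta_{k+1}). \label{norm}
\end{equation}
All the weights in (\ref{abel}) are nonnegative, and (\ref{norm}) gives their
total. We have arrived at the exact relation
\begin{equation}
G_0\frac{d}{d\phi}\sum_kf(R_k)=J\,\langle\hat f(R)\rangle,\qquad
\frac{dG}{d\phi}=\left(3\langle R\rangle-2\right)J, \label{exact}
\end{equation}
where the average is over a probability distribution on $0\le R\le1$. This
distribution depends on the sample and on $\phi$, but not on $f$.
Equation (\ref{exact}) implies (\ref{general}) and (\ref{main}).

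Two restrictions remain to be lifted. For a polynomial $f$, the sum
$\sum_kf(R_k)$ equals $\Tr f(\gamma M^{-1}\gamma M^{-1\dagger})$ up to a constant.
Both this trace and (\ref{Jdet}) are smooth in $\phi$ and $\rho$ for $|\phi|<\pi$.
The inequalities therefore extend by continuity to the isolated phases excluded
above. They extend to a singular $\gamma$, for instance to a probe with a single
mode, on replacing $\rho$ by $(1-\delta)\rho$ and letting $\delta\to0$. We also
remark that time-reversal symmetry was used only to write the hole scattering
matrix as $\mathcal S^\dagger$. Hence (\ref{main}) survives spin-orbit scattering.
One includes spin in the matrices, uses time-reversed states for the holes, and
halves $G_0$.

To see that the constants are optimal, take one mode per mirror and
\begin{equation}
\rho=\tanh K,\qquad K=\kappa+\delta\sigma_x,\qquad 0<\delta<\kappa ,
\end{equation}
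with $\sigma=\sigma_z$. The choice $r=-\rho$, $t=(1-\rho^2)^{1/2}$ completes this
to a symmetric unitary $\mathcal S$. The matrix $\mathcal T$ is unitarily
equivalent to the direct sum of the two matrices
\begin{equation}
e^{\pm K}\Phi e^{\pm K}=e^{\pm2\kappa}\left(c\,e^{\pm2\delta\sigma_x}+is\sigma_z\right).
\end{equation}
The matrix in parentheses has unit determinant and squared norm
$2+4c^2\sinh^22\delta$. Therefore $\lambda_{1,2}=2\kappa\pm\xi$, where
$\sinh\xi=c\sinh2\delta$. Here $p_1>0$ and $p_2=0$, so the average in (\ref{exact})
is uniform over $\theta_2<\theta<\theta_1$. As $\delta\to0$ it concentrates at
$R=1/\cosh^22\kappa$, which can be any number between $0$ and $1$. No constant in
(\ref{general}) can thus be improved, for any $f$ and any $\phi$. The lower bound
in (\ref{main}) is approached for opaque mirrors ($\kappa\to\infty$), which is the
regime of observation (ii), and the upper bound for transparent ones. Copies in
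parallel give examples with arbitrarily many modes.

To make contact with Ref.~\cite{KZSJ}, and to prove (\ref{two}), we diagonalize
$M$ as in Ref.~\cite{Akhmerov}. The Hermitian matrix
\begin{equation}
B=(1+\rho\rho^\dagger)^{-1/2}(\sigma+\rho\sigma\rho^\dagger)
(1+\rho\rho^\dagger)^{-1/2}
\end{equation}
has eigenvalues $b_n$ with $|b_n|\le1$, and orthonormal eigenvectors $e_n$. Put
$a_n=t^\dagger(1+\rho\rho^\dagger)^{-1/2}e_n$, $m_n=c+isb_n$ and
$d_n=|m_n|^2=1-(1-b_n^2)s^2$. Equations (\ref{F}) and (\ref{Jdet}) become
\begin{equation}
F=\sum_n\frac{a_na_n^\dagger}{m_n},\qquad J=G_0\sum_nj_n,\qquad
j_n=-\frac{d_n'}{d_n}=\frac{sc\,(1-b_n^2)}{d_n}\ge0 . \label{modes}
\end{equation}
In particular,
\begin{equation}
J\tan\frac\phi2=G_0\sum_n\left(\frac1{d_n}-1\right)\ge-G_0\sum_n\ln d_n
=\int_0^\phi J\,d\phi\ge G(\phi)-G(0). \label{chain}
\end{equation}

Suppose first that all modes leak equally, $\rho=e^{-\epsilon}\rho_0$, where
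$\rho_0$ is the unitary scattering matrix of an arbitrary closed junction. Then
$R_n=\tanh^2\!\epsilon/d_n$, and the first equality in (\ref{chain}) gives
\begin{equation}
G(\phi)=\tanh^2\!\epsilon\left[NG_0+J(\phi)\tan\frac\phi2\right]
\end{equation}
for any $\epsilon$ and any disorder. For $N_\perp=N/2$ identical ballistic
channels, $\rho_0\sigma\rho_0^\dagger=-\sigma$ and $|b_n|=\tanh\epsilon$. A long
junction of this kind, of length $L$, carries at $T=0$ the current \cite{Open}
\begin{equation}
I_J=\frac{2ev_FN_\perp}{\pi L}\arctan\frac{\sin\phi}{e^{2\epsilon}+\cos\phi}.
\end{equation}
Differentiating and comparing with $G=NG_0\tanh^2\!\epsilon/d_n$, we get
\begin{equation}
G=2G_0\tanh\epsilon\left(N_\perp-\frac{\pi L}{ev_F}\frac{dI_J}{d\phi}\right).
\label{ballistic}
\end{equation}
This is a linear relation of the type found in Ref.~\cite{KZSJ}, with the
coefficients appropriate to the present arrangement of the leads. All the $R_n$
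are equal here, so that $G'/J=R_n$. This ratio tends to one at the top of the
resonance, where the upper bound in (\ref{main}) is saturated. In contrast to
(\ref{main}), the linear relation does not survive normal reflection. Indeed,
$G/\epsilon\to0$ as $\epsilon\to0$ at fixed $\phi<\pi$ for any $\rho_0$, so such a
relation would force $I_J$ to be linear in $\phi$.

It remains to consider a current between two normal reservoirs in a general
sample. Let $S$ be the full electron-hole scattering matrix of the two normal
leads, and let $g$ be their $2\times2$ conductance matrix. Given a pair of
voltages $V=(V_1,V_2)$, denote by $\hat V$ the diagonal matrix equal to $V_l$ for
electrons and to $-V_l$ for holes in lead $l$. The multiprobe formula
\cite{Lambert} can be written as
\begin{equation}
U^TgV=\frac{e^2}{h}\Tr\left(\hat U\hat V-\hat US\hat VS^\dagger\right).
\label{multi}
\end{equation}
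The row and column sums of $g$ are nonnegative, being proportional to total
Andreev probabilities, and the sum of all its elements is $G$. We may assume
$G>0$, since otherwise $t=0$ and nothing depends on $\phi$. For floating mirrors
$G_2=\det g/G$. The vectors
\begin{equation}
V=(g_{12}+g_{22},\,-g_{11}-g_{21})/G,\qquad
U=(g_{21}+g_{22},\,-g_{11}-g_{12})/G
\end{equation}
satisfy $gV=g^TU=G_2\,(1,-1)^T$, $V_1-V_2=U_1-U_2=1$ and $|V_l|\le1$. It follows
that $G_2=U^TgV=U^TgU$ and $G_2'=U^Tg'V$. With $Q=S^\dagger S'$, and using
$\Tr\hat U[Q,\hat V]=0$, we find
\begin{equation}
G_2'=-\frac{e^2}{h}\Tr\left\{(S^\dagger\hat US-\hat U)[Q,\hat V]\right\}.
\end{equation}
By (\ref{multi}), $\|S^\dagger\hat US-\hat U\|^2=2hG_2/e^2$. Since
$\|[Q,\hat V]\|\le2\|Q\|$,
\begin{equation}
(G_2')^2\le2G_2G_0\|Q\|^2 . \label{G2Q}
\end{equation}

Let $\Psi$ be the matrix which maps the incident amplitudes onto those leaving the
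mirrors. Then $\Psi=\mathcal A\tilde\Psi$, where $\tilde\Psi$ describes the waves
arriving at the mirrors and $\mathcal A$ is the unitary Andreev reflection matrix
of the mirrors. The normal scattering is unitary and independent of $\phi$, so
that $\Psi^\dagger\Psi'=Q+\tilde\Psi^\dagger\tilde\Psi'$. This gives
$Q=\Psi^\dagger\mathcal A'\mathcal A^\dagger\Psi$, where
$\mathcal A'\mathcal A^\dagger$ has eigenvalues $\pm i/2$. Hence
$\|Q\|\le\|\Psi\Psi^\dagger\|/2$. For incident electrons, the amplitudes found
above Eq.~(\ref{F}) give $|\psi_e|^2+|\psi_h|^2=\chi^\dagger Z\chi$, with
\begin{equation}
Z=t^\dagger M^{-1\dagger}(1+\rho\rho^\dagger)M^{-1}t=\frac{F+F^\dagger}{2c}
=\sum_n\frac{a_na_n^\dagger}{d_n}.
\end{equation}
The columns of $\Psi$ which belong to incident electrons thus contribute to
$\Psi\Psi^\dagger$ a term of norm $\|Z\|$. By electron-hole symmetry the remaining
columns contribute a term of the same norm. Therefore $\|Q\|\le\|Z\|$.

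To estimate $Z$, we use the elementary identity
$(1/m_n)'=(\cos\phi/m_n-1/m_n^*)/(2\sin\phi)+j_n/m_n$ in (\ref{modes}). Together
with $G=G_0\|F\|^2$ and $\RE\Tr F^2=2c^2\|Z\|^2-\|F\|^2$, it gives
\begin{equation}
G'=\cot\frac\phi2\left(G-G_0\|Z\|^2\right)
+2G_0\sum_nj_n\RE\frac{a_n^\dagger F^\dagger a_n}{m_n}. \label{Zeq}
\end{equation}
At every phase $F$ is a contraction, so $cZ\le1$. Consequently
$|a_n|^2\le(c^2+b_n^2)/c$ for all $0<c\le1$. The vectors $a_n$ do not depend on
$\phi$, and minimizing over $c$ gives $|a_n|^2\le2|b_n|\le2|m_n|$. The last term in
(\ref{Zeq}) is then at most $4J$, while $G'\ge-2J$ by (\ref{main}). Using
(\ref{chain}), we obtain
\begin{equation}
G_0\|Z\|^2\le G+6J\tan\frac\phi2\le G(0)+7J\tan\frac\phi2 .
\end{equation}
With (\ref{G2Q}) this proves (\ref{two}). Equation (\ref{F}) at $\phi=0$ also shows
that $G(0)\le G_0\Tr\gamma^2$, which is of second order in the escape
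probabilities, as stated.

The need for the term $G(0)$ is shown by a beam splitter interferometer (compare
Ref.~\cite{Nakano}) with one mode in each lead, $r=\rho=0$ and
$t=(\sigma_x+\sigma_z)/\sqrt2$. No electron passes directly between the mirrors,
and $J=0$. Equation (\ref{F}) gives $F=c-is\sigma_x$, so that $G=2G_0$ is constant,
in agreement with (\ref{main}). However, $G_2=(2e^2/h)\cos^2(\phi/2)$. A
conductance between two normal reservoirs can therefore oscillate without any
supercurrent, whereas the total conductance to the mirrors cannot.

To summarize, the connection between conductance oscillations and the Josephson
current proposed in Ref.~\cite{KZSJ} is not restricted to weakly coupled ballistic
wires. In any time-reversal invariant sample with two mirrors, the Andreev
reflection eigenvalues obey the monotonicity law (\ref{mono}). As a result the
slope of the zero-bias conductance is confined between $-2J$ and $J$, where $J$ is
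fixed by the equilibrium supercurrent, and these limits are the best possible.

\end{document}
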